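\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\ba}{{\bar\alpha}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}

\begin{document}

\title[Stationary mean-field games with congestion]{A short existence proof for
stationary mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mean-field game with congestion, the cost of motion grows with the density
of the agents, and the equations become singular where this density vanishes.
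Evangelista and Gomes proved that the stationary problem with a subquadratic
Hamiltonian has a unique smooth solution. We give a short proof of their theorem.
The density is bounded from above and from below by comparison with its own
evolution under a heat flow, and existence follows from the Leray--Schauder
theorem. The argument removes the restriction on the dimension and uses convexity
and monotonicity only for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), introduced by Lasry and Lions \cite{LL} and by Huang,
Malham\'e, and Caines \cite{HMC}, describe equilibria among a continuum of
optimizing agents. The unknowns are a value function, governed by a
Hamilton--Jacobi equation, and a density, governed by a Fokker--Planck equation.
This note concerns the following stationary model on the torus
$\Tt^d=\Rr^d/\mathbb Z^d$, $d\geq 1$.

\begin{problem}\label{P}
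Given $\alpha>0$, $H\in C^\infty(\Tt^d\times\Rr^d)$, and
$V\in C^\infty(\Tt^d\times(0,\infty))$, find $u,m\in C^\infty(\Tt^d)$ such that
$m>0$ and
\begin{equation}\label{mfg}
\begin{cases}
u-\Delta u+m^\alpha H\left(x,\frac{Du}{m^\alpha}\right)+V(x,m)=0,\\[2pt]
m-\Delta m-\div\left(mD_pH\left(x,\frac{Du}{m^\alpha}\right)\right)=1.
\end{cases}
\end{equation}
\end{problem}

In the underlying game, an agent steers the diffusion $dX=v\,dt+\sqrt2\,dW$ and
pays the discounted running cost $m^\alpha L(X,v)-V(X,m)$, where
$L(x,v)=\sup_p\{-v\cdot p-H(x,p)\}$. The factor $m^\alpha$ makes it expensive to
move through a crowd. The optimal velocity is $-D_pH(x,Du/m^\alpha)$. Agents quit
at unit rate and are replaced by newcomers spread uniformly over the torus.

Congestion models and their uniqueness theory go back to Lions \cite{Lions}. In
the time-dependent case, smooth solutions for short times were obtained in
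\cite{GV}, and weak solutions in \cite{Gr,AP}. For stationary models, monotone
operators give weak solutions \cite{FG} and, for first-order systems, strong ones
\cite{FGU}; weak--strong uniqueness is studied in \cite{FGM}. Smooth solutions of
the stationary second-order problem were constructed by Gomes and Mitake
\cite{GM} for quadratic Hamiltonians, and by Evangelista and Gomes \cite{EG} for
subquadratic ones.

The proof in \cite{EG} is the closest work to ours and the only earlier proof of
that theorem known to us. It starts from energy estimates and a Sobolev bound for
$m$. The adjoint method then bounds $u$, provided that $d<4+2/\alpha$. Next come
$L^p$ bounds for $1/m$, $D^2u$, and $m$, and a second use of the adjoint method,
which bounds $\ln m$. Finally, the continuation method requires inverting the
linearized system.

Here, both bounds on $m$ come from one explicit function,
\begin{equation}\label{w}
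w(\cdot,t)=e^{-t}e^{t\Delta}m+1-e^{-t}.
\end{equation}
This is the density that the population would have at time $t$ if all agents
stopped steering at time $0$. Whatever the probability density $m$, we have
$t/2\leq w\leq Ct^{-d/2}$ for $0<t\leq1$. The Fokker--Planck equation controls
$w_t$, and so these bounds pass from $w$ to $m$. We need no energy estimates, no
adjoint equation, and no invertibility of the linearized system. Apart from the
maximum principle and the formula for the heat kernel, we rely only on the
regularity theory of $I-\Delta$ and on the Leray--Schauder theorem. The result
contains \cite[Theorem 1.1]{EG}.

\begin{theorem}\label{main}
Under Assumptions \ref{AH}--\ref{Aexp} of Section \ref{sec:ass}, Problem \ref{P}
has a solution in every dimension. If Assumptions \ref{Amon} and \ref{Aconv} also
hold, the solution is unique.
\end{theorem}

Several ingredients are borrowed. Proposition \ref{cacc} is the classical
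Caccioppoli inequality with a Gaussian weight. It amounts to a Morrey bound for
$Du$; Morrey spaces were applied to other stationary MFGs in \cite{BDG}. Treating
a subcritical drift as a perturbation of the heat flow is standard for linear
equations; see, for instance, \cite{Z}. The interpolation in Proposition
\ref{grad} is in the spirit of \cite{AC} and \cite[Section 5]{EG}, and the
exponents $\ba$ and $\delta$ below are those of \cite{EG}. The uniqueness proof is
Lions's; we follow \cite[Appendix A]{GM} and complete the square as in
\cite[Lemma 6.4]{EG}. Our contribution is the way in which the bounds for $m$ are
closed, in Propositions \ref{upper} and \ref{lower}. No result from the MFG
literature is used in the proofs.

Section \ref{sec:ass} lists the assumptions. We bound $m$ from above in Section
\ref{sec:pre} and from below in Section \ref{sec:low}. Section \ref{sec:reg}
recasts the system as a fixed-point equation whose solutions are smooth, and
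Section \ref{sec:proof} completes the proof.

\section{Main assumptions}\label{sec:ass}

Existence requires only growth conditions.

\begin{hyp}\label{AH}
For some $\gamma>1$ and $C>0$, we have $H(x,p)\geq -C$ and
$|D_pH(x,p)|\leq C(1+|p|)^{\gamma-1}$ on $\Tt^d\times\Rr^d$.
\end{hyp}

Since $H(\cdot,0)$ is bounded, integration in $p$ gives
$|H(x,p)|\leq C(1+|p|)^\gamma$. An example is
$H=a(x)(1+|p|^2)^{\gamma/2}+b(x)\cdot p$ with $a$ and $b$ smooth and $a>0$.

\begin{hyp}\label{AV}
For some $C>0$, we have $|V(x,m)|\leq C(1+m^\alpha)$ on $\Tt^d\times(0,\infty)$.
\end{hyp}

\begin{hyp}\label{Aexp}
The exponents satisfy $\gamma<1+\frac1{1+2\alpha}$.
\end{hyp}

In particular, $\gamma<2$. We set
\[
\ba=(\gamma-1)\alpha,\qquad \delta=\frac{2\ba}{2-\gamma}.
\]
Assumption \ref{Aexp} reads $2\ba<2-\gamma$. Hence, $0<\ba<\frac12$ and
$0<\delta<1$. The last two assumptions serve only for uniqueness.

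\begin{hyp}\label{Amon}
For each $x$, the function $m\mapsto V(x,m)$ is non-increasing.
\end{hyp}

\begin{hyp}\label{Aconv}
On $\Tt^d\times\Rr^d$, the matrix $D^2_{pp}H$ is positive definite and
\[
p\cdot D_pH-H-\frac\alpha4\,p\cdot D^2_{pp}H\,p>0.
\]
\end{hyp}

These five conditions follow from the nine in \cite{EG}, which we number as in
the arXiv version. Assumption \ref{AH} follows from Assumptions 4 and 6 there.
Assumptions \ref{AV}, \ref{Aexp}, \ref{Amon}, and \ref{Aconv} follow from
Assumptions 2, 7, 8, and 9 there, respectively. We do not use the other
requirements of \cite{EG}, namely, $d<4+2/\alpha$, $\alpha<2$, $H(x,0)\leq0$,
the coercivity of $H$, and $p\cdot D_pH-H\geq cH-C$.

\section{Preliminary estimates}\label{sec:pre}

Let
\[
h(x,p,m)=m^\alpha H\left(x,\frac p{m^\alpha}\right)+V(x,m),\qquad
F(x,p,m)=mD_pH\left(x,\frac p{m^\alpha}\right).
\]
For $0\leq\lambda\leq1$, we consider the system
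\begin{equation}\label{lam}
\begin{cases}
u-\Delta u+\lambda h(x,Du,m)=0,\\
m-\Delta m-\lambda\div F(x,Du,m)=1,
\end{cases}
\end{equation}
which is \eqref{mfg} when $\lambda=1$. Throughout Sections \ref{sec:pre} and
\ref{sec:low}, Assumptions \ref{AH}--\ref{Aexp} are in force, $(u,m)$ is a smooth
solution of \eqref{lam} with $m>0$, and $h$ and $F$ are evaluated at $(x,Du,m)$.
Constants $C$ may change from line to line. They depend on $d$, $\alpha$,
$\gamma$, $H$, and $V$, but not on $\lambda$, $t$, or $(u,m)$. We write
\[
\mu=\min m,\qquad M=\max m,\qquad g=M^\alpha+|Du|.
\]
Integration of the second equation gives $\int_{\Tt^d}m\,dx=1$, so
$\mu\leq1\leq M$. Moreover, $1+|Du|/m^\alpha\leq g/m^\alpha$ and
$|V|\leq CM^\alpha\leq Cm^{-\ba}g^\gamma$. Therefore,
\begin{equation}\label{growth}
-CM^\alpha\leq h\leq Cm^{-\ba}g^\gamma,\qquad
|h|\leq Cm^{-\ba}g^\gamma,\qquad
|F|\leq Cm^{1-\ba}g^{\gamma-1}.
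\end{equation}

\subsection{The heat semigroup}
For a periodic function $f$, let $P_tf=e^{t\Delta}f$ be its convolution over
$\Rr^d$ with $G_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$. The operator $P_t$ preserves
order and constants and commutes with derivatives.

\begin{lemma}\label{heat}
For $f\in C(\Tt^d)$, $0<t\leq1$, and $1<q<\infty$,
\begin{align}
|P_tf|&\leq Ct^{-d/2}\|f\|_{L^1(\Tt^d)},\label{h0}\\
|DP_tf|&\leq C_q\,t^{-1/2}\big(P_t|f|^q\big)^{1/q},\label{h1}\\
|\Delta P_tf|&\leq Ct^{-1}\|f\|_\infty.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
The first bound holds because $\sum_{k\in\mathbb Z^d}G_t(y+k)\leq Ct^{-d/2}$ for
$t\leq1$. For the second, write $DG_t=-\frac{y}{2t}G_t$ and apply H\"older's
inequality with respect to the probability measure $G_t\,dy$. The third follows
from $\|\Delta G_t\|_{L^1(\Rr^d)}=Ct^{-1}$.
\end{proof}

\subsection{Estimates for the Hamilton--Jacobi equation}
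We first estimate $u$ in terms of the still unknown quantity $M$.

\begin{proposition}\label{cacc}
We have $\|u\|_\infty\leq CM^\alpha$ and
\[
P_t(g^2)\leq \frac{CM^{2\alpha}}{t}\qquad\text{for }0<t\leq1.
\]
\end{proposition}

\begin{proof}
Where $Du=0$, we have $|h|=|m^\alpha H(x,0)+V|\leq CM^\alpha$. Evaluating the
first equation of \eqref{lam} at a maximum and at a minimum of $u$, we obtain
$\|u\|_\infty\leq CM^\alpha$. Then, \eqref{growth} gives
$\Delta u=u+\lambda h\geq-CM^\alpha$ everywhere. The function $v=u-\min u$
satisfies $0\leq v\leq CM^\alpha$, and so
\[
2|Du|^2=\Delta(v^2)-2v\Delta u\leq\Delta(v^2)+CM^{2\alpha}.
\]
We apply $P_t$ and use \eqref{h2} with $f=v^2$ to get
$P_t|Du|^2\leq CM^{2\alpha}/t$. Since $g^2\leq 2M^{2\alpha}+2|Du|^2$, the claim
follows.
\end{proof}

\subsection{Estimates for the Fokker--Planck equation}
The function $w$ in \eqref{w} is smooth and positive on $\Tt^d\times[0,1]$, and
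$w(\cdot,0)=m$.

\begin{lemma}\label{wlem}
For $0<t\leq1$ and $1<q<\infty$,
\[
\frac t2\leq w\leq Ct^{-d/2}\qquad\text{and}\qquad
|w_t|\leq C_q\,e^{-t}t^{-1/2}\big(P_t|F|^q\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
We have $w\geq1-e^{-t}\geq t/2$. The upper bound follows from \eqref{h0}, as $m$
has mass one. By the second equation of \eqref{lam},
\[
w_t=e^{-t}P_t(\Delta m-m+1)=-\lambda e^{-t}\div P_tF,
\]
and we apply \eqref{h1} to each component of $F$.
\end{proof}

\subsection{An upper bound on $m$}
The powers of $M$ in \eqref{growth} and in Proposition \ref{cacc} combine into a
bound for $w_t$ that is linear in $M$. This is why the dimension plays no role.

\begin{proposition}\label{upper}
We have $M\leq C$ and $\|u\|_\infty\leq C$.
\end{proposition}

\begin{proof}
Take $q=2/(\gamma-1)$ in Lemma \ref{wlem}. By \eqref{growth} and Proposition
\ref{cacc},
\[
|w_t|\leq Ct^{-1/2}M^{1-\ba}\big(P_t(g^2)\big)^{\frac{\gamma-1}2}
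\leq CMt^{-\gamma/2}.
\]
Because $\gamma<2$, we can integrate from $0$ to $t$. At a maximum point of $m$,
this yields
\[
M\leq Ct^{-d/2}+C_0Mt^{1-\gamma/2}\qquad\text{for }0<t\leq1,
\]
where $C_0$ depends only on the data. Choosing $t$ so that
$C_0t^{1-\gamma/2}\leq\frac12$, we get $M\leq C$. The bound on $u$ then follows
from Proposition \ref{cacc}.
\end{proof}

\section{Lower bounds on $m$}\label{sec:low}

We now estimate $Du$ in terms of $\mu$ and then return to the function $w$. Let
$N=\max g$, so that $N\geq1$.

\begin{proposition}\label{grad}
We have $N\leq C\mu^{-\delta/2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{upper} and \eqref{growth},
$|\Delta u|=|u+\lambda h|\leq C\mu^{-\ba}N^\gamma$. By \eqref{h1},
$\|DP_tf\|_\infty\leq Ct^{-1/2}\|f\|_\infty$. Hence, the identity
$Du=DP_tu-\int_0^tDP_s\Delta u\,ds$ and Proposition \ref{upper} imply
\[
N\leq Ct^{-1/2}+Ct^{1/2}\mu^{-\ba}N^\gamma\qquad\text{for }0<t\leq1.
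\]
The choice $t=\mu^{\ba}N^{-\gamma}\leq1$ gives $N^{2-\gamma}\leq C\mu^{-\ba}$,
which is the claim.
\end{proof}

\begin{proposition}\label{lower}
We have $\mu\geq 1/C$.
\end{proposition}

\begin{proof}
Take $q=1/(1-\ba)$ in Lemma \ref{wlem}. By \eqref{growth} and the inequality
$e^{-t}P_tm\leq w$,
\[
|w_t|\leq Ce^{-t}t^{-1/2}N^{\gamma-1}(P_tm)^{1-\ba}
\leq Ct^{-1/2}N^{\gamma-1}w^{1-\ba}.
\]
Thus, $|\partial_t(w^{\ba})|\leq Ct^{-1/2}N^{\gamma-1}$. We integrate from $0$ to
$t$ at a minimum point of $m$. Using $w\geq t/2$ and Proposition \ref{grad}, we
find
\[
(t/2)^{\ba}\leq\mu^{\ba}+Ct^{1/2}\mu^{-\delta(\gamma-1)/2}
\qquad\text{for }0<t\leq1.
\]
For $t=\mu^\delta\leq1$, the last term equals
$C\mu^{\delta(2-\gamma)/2}=C\mu^{\ba}$. Therefore, $\mu^\delta\leq C\mu$, and the
claim follows because $\delta<1$.
\end{proof}

Propositions \ref{upper}, \ref{grad}, and \ref{lower} together give the only a
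priori estimate that we need.

\begin{corollary}\label{apriori}
There is $R>1$ such that, for every $\lambda\in[0,1]$, every smooth solution of
\eqref{lam} with $m>0$ belongs to
\[
U=\left\{(u,m)\in C^1(\Tt^d)\times C(\Tt^d):\ \|u\|_{C^1}<R,\quad
R^{-1}<m<R\right\}.
\]
\end{corollary}

\section{Improved regularity}\label{sec:reg}

Let $S=(I-\Delta)^{-1}$, acting on distributions on $\Tt^d$. By the $W^{2,p}$
estimate with Morrey's embedding, and by Schauder's estimates
\cite[Chapters 6, 7, and 9]{GT}, the operators
\begin{equation}\label{S}
S:C(\Tt^d)\to C^{1,1/2}(\Tt^d),\qquad
S:C^{k,1/2}(\Tt^d)\to C^{k+2,1/2}(\Tt^d)\quad(k\geq0)
\end{equation}
are bounded. Let $X=C^1(\Tt^d)\times C(\Tt^d)$. On the closure $\overline U$ of
$U$ in $X$, define
\[
K(u,m)=\big(-S[h(x,Du,m)],\ \div S[F(x,Du,m)]\big).
\]

\begin{lemma}\label{K}
The map $K:\overline U\to X$ is continuous and has relatively compact image. If
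$(u,m)\in\overline U$, $\lambda\in[0,1]$, and
\begin{equation}\label{fix}
(u,m)=(0,1)+\lambda K(u,m),
\end{equation}
then $(u,m)$ is a smooth solution of \eqref{lam} with $m>0$.
\end{lemma}

\begin{proof}
For $(u,m)\in\overline U$, the triple $(x,Du,m)$ stays in a fixed compact subset
of $\Tt^d\times\Rr^d\times(0,\infty)$, on which $h$ and $F$ are bounded and
uniformly continuous. By \eqref{S}, $K$ maps $\overline U$ continuously into a
bounded subset of $C^{1,1/2}\times C^{0,1/2}$. Such a set is relatively compact
in $X$ by the Arzel\`a--Ascoli theorem.

In particular, a solution of \eqref{fix} lies in $C^{k+1,1/2}\times C^{k,1/2}$
for $k=0$. If this holds for some $k$, then $h(x,Du,m)$ and $F(x,Du,m)$ are in
$C^{k,1/2}$, and \eqref{S} shows that it holds for $k+1$. Hence, $u$ and $m$ are
smooth. Applying $I-\Delta$ to \eqref{fix} gives \eqref{lam}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

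We use the Leray--Schauder theorem in the following form, which comes from the
homotopy invariance of the degree; see \cite{LS} or \cite[Section 8]{De}.

\begin{theorem}[Leray--Schauder]\label{LS}
Let $U$ be a bounded open subset of a Banach space $X$, let $z_0\in U$, and let
$K:\overline U\to X$ be continuous with relatively compact image. If
$z\neq z_0+\lambda K(z)$ for all $z\in\partial U$ and $\lambda\in[0,1]$, then
$z=z_0+K(z)$ for some $z\in U$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} The set $U$ of Corollary \ref{apriori} is bounded and open in
$X$ and contains $z_0=(0,1)$. By Lemma \ref{K} and Corollary \ref{apriori}, every
solution of \eqref{fix} in $\overline U$ lies in $U$, and hence not on
$\partial U$. Theorem \ref{LS} provides a solution of \eqref{fix} with
$\lambda=1$. By Lemma \ref{K}, it solves Problem \ref{P}.

\emph{Uniqueness.} Let $(u_0,m_0)$ and $(u_1,m_1)$ solve Problem \ref{P}, and put
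$v=u_1-u_0$ and $f=m_1-m_0$. For $0\leq s\leq1$, let $u_s=u_0+sv$ and
$m_s=m_0+sf>0$, and let $h_s$ and $F_s$ be the values of $h$ and $F$ at
$(x,Du_s,m_s)$. Then,
\begin{equation}\label{diff}
v-\Delta v+h_1-h_0=0,\qquad f-\Delta f-\div(F_1-F_0)=0.
\end{equation}
We multiply the second equation by $v$ and the first by $f$, subtract, and
integrate by parts. This gives
\begin{equation}\label{id}
\int_0^1\!\!\int_{\Tt^d}\big(\partial_sF_s\cdot Dv-f\,\partial_sh_s\big)\,dx\,ds=0.
\end{equation}
Let $Q=Du_s/m_s^\alpha$. We evaluate $H$, $D_pH$, and $A=D^2_{pp}H$ at $(x,Q)$,
and $D_mV$ at $(x,m_s)$. Then,
\begin{align*}
\partial_sh_s&=D_pH\cdot Dv-\alpha m_s^{\alpha-1}(Q\cdot D_pH-H)f+D_mV\,f,\\
\partial_sF_s&=fD_pH+m_s^{1-\alpha}A\,Dv-\alpha fAQ.
\end{align*}
With $\xi=Dv-\frac\alpha2m_s^{\alpha-1}fQ$, the integrand in \eqref{id} equals
\[
m_s^{1-\alpha}\,\xi\cdot A\xi
+\alpha m_s^{\alpha-1}\Big(Q\cdot D_pH-H-\frac\alpha4\,Q\cdot AQ\Big)f^2
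-D_mV\,f^2.
\]
By Assumptions \ref{Amon} and \ref{Aconv}, the three terms are non-negative, so
each vanishes identically. The second gives $f=0$, and the first then gives
$Dv=\xi=0$. Consequently, $h_1=h_0$ and $\Delta v=0$, and \eqref{diff} yields
$v=0$.
\end{proof}

\end{document}
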